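\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ehr}{Ehr}

\title[Partial permutohedra by deletion and contraction]{Ehrhart polynomials of partial permutohedra\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The partial permutohedron $\P(m,n)$ is the convex hull of those points of $\{0,1,\ldots,n\}^m$ in which no positive entry is repeated.
For $n\ge m-1$, an explicit formula for its Ehrhart polynomial was proved by Behrend, using Postnikov's theorem on integer points
in generalized permutohedra, the enumeration of trees and unicyclic graphs, and Lagrange inversion.
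This paper gives a short, self-contained proof which needs none of these.
A single induction by deletion and contraction, in which points are counted in a rectangle with one corner cut off,
expresses the Ehrhart polynomial as a signed sum over collections of disjoint edges and cycles.
The exponential formula then gives the result.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $m$ and $n$ be positive integers. The points of $\{0,1,\ldots,n\}^m$ in which no positive entry is repeated have as their convex hull
the partial permutohedron $\P(m,n)$ of Heuer and Striker~\cite{HS}. Its Ehrhart polynomial is determined by
$\ehr_{\P(m,n)}(t)=|\,t\P(m,n)\cap\Z^m|$ for positive integers~$t$.

The purpose of this paper is to give a simpler proof of the following theorem of Behrend~\cite[Thm.~1]{Beh},
which settled a conjecture of Behrend, Castillo, Chavez, Diaz-Lopez, Escobar, Harris and Insko~\cite[Conj.~6.5]{BCC}.

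\begin{theorem}\label{main}
If $m$ and $n$ are positive integers and $n\ge m-1$, then
\begin{multline}\label{formula}
\ehr_{\P(m,n)}(t)\\
=\frac{1}{2^m}\sum_{i=0}^{\lfloor m/2\rfloor}\sum_{j=2i}^m(-1)^{i+1}\binom{m}{m-j,\,j-2i,\,i,\,i}\,i!\,(2j-4i-3)!!\;t^{j-i}\,(2nt+t+2)^{m-j}.
\end{multline}
\end{theorem}
Here $(2k-3)!!=-\prod_{r=1}^k(2r-3)$ for $k\ge0$, so that $(-3)!!=-1$ and $(-1)!!=1$.
Throughout, $x(S)$ stands for $\sum_{i\in S}x_i$.

\smallskip
The proof in~\cite{Beh} writes a lift of $\P(m,n)$ as a Minkowski sum of simplices and applies a theorem of
Postnikov~\cite[Thm.~11.3]{Pos}, which rests on the theory of fine mixed subdivisions. Hall's theorem turns the outcome into a sum over graphs
with four types of component. These are enumerated by means of Cayley's formula and the tree function, and the tree function is
finally eliminated by a form of Lagrange inversion. The later extension by Hill, Luo, Trinh and Vindas-Mel\'endez~\cite[Sec.~6]{HLTV} takes the same route.

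The proof given here starts from the inequalities which define $\P(m,n)$. It consists of one identity for graphs (see~\eqref{key}),
proved by induction on the number of edges, followed by one use of the exponential formula. No trees are counted, and so no inversion is needed.
Deletion and contraction have been applied to integer points of this kind by Kirillov, Nenashev, Shapiro and Vaintrob~\cite{KNSV1,KNSV2},
and the identity is closely related to work of Oh~\cite{Oh} and of Guo and Jerrum~\cite{GJ}. None of their results is assumed.

Section~\ref{prop} contains the inequality description, and Section~\ref{conn} reviews work on related polytopes.
Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{disc} comments on the origin and some consequences of the argument.

\section{Properties of $\P(m,n)$}\label{prop}
From now on, $n\ge m-1$. Of the following known facts, only the first will be used.
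\begin{enumerate}
\item By~\cite[Thms.~5.10 \& 5.11]{HS},
\begin{equation}\label{ineq}
\P(m,n)=\Bigl\{x\in\R_{\ge0}^m\Bigm| x(S)\le n|S|-\tbinom{|S|}{2}\text{ for all }S\subseteq\{1,\ldots,m\}\Bigr\}.
\end{equation}
For completeness, here is the usual greedy argument. The $i$th largest entry of any of the points which define $\P(m,n)$ is at most $n-i+1$,
and this gives the inclusion~$\subseteq$. Conversely, let $x$ belong to the right side and let $\lambda\in\R^m$.
By symmetry, assume that the positive entries of $\lambda$ are $\lambda_1\ge\cdots\ge\lambda_k$. Then
\[\lambda\cdot x\le\lambda_1x_1+\cdots+\lambda_kx_k\le\lambda\cdot(n,n-1,\ldots,n-k+1,0,\ldots,0),\]
since the middle expression is a nonnegative combination of the sums $x_1+\cdots+x_j$ with $j\le k$.
Thus no hyperplane separates $x$ from $\P(m,n)$.
\item The volume of $\P(m,n)$, which is the leading coefficient in~\eqref{formula}, was found in~\cite[Thm.~4.5]{BCC} and~\cite[Cor.~3.28]{HLV}.
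Liu and Zhang~\cite{LZ} have shown that $\ehr_{\P(m,n)}(t)$ is magic positive, i.e., a nonnegative combination of the polynomials $t^i(t+1)^{m-i}$,
unless $(m,n)=(2,1)$.
\end{enumerate}

\section{Connections with other polytopes}\label{conn}
The following connections place the proof in context, but it does not depend on them.
\begin{enumerate}
\item\emph{Parking function polytopes}. For $m\ge2$, the convex hull of the parking functions of length~$m$ is a translate of $\P(m,m-1)$.
Its integer points were studied by Amanbayeva and Wang~\cite{AW}. Ehrhart polynomials of more general parking function polytopes are
obtained from Postnikov's theorem in~\cite{HLTV,LT}.
\item\emph{Win vector polytopes}. The set $X(G)$ defined in~\eqref{X} below consists of the positive integer points of the win vector polytope~\cite{BMW}
of a graph~$G$, which is called the score vector polytope in~\cite{KNSV1}. A deletion--contraction recurrence for all the integer points of this polytope,
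in which the contracted edge is kept as a loop, appears in~\cite{KNSV1} and~\cite[Sec.~10.2]{KNSV2}.
The recurrence~\eqref{recX} below is a version of it for positive points.
\item\emph{Generalized permutohedra}. Oh~\cite[Sec.~4]{Oh} uses fine mixed subdivisions to match the bases of a transversal matroid
with certain integer points of a generalized permutohedron. As a special case, $|X(G)|$ is the number of spanning subgraphs of~$G$ with exactly one cycle in each component.
Matroids are also applied to the magic positivity of generalized permutohedra in the recent preprint~\cite{Mat}, whose arguments have not been compared with those here.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{proof}
Both sides of~\eqref{formula} are polynomials in~$t$, so $t$ can be taken to be a positive integer. There are three steps.
\begin{itemize}
\item Subsection~\ref{setup} restates the problem in terms of a graph, and states the identity~\eqref{key}.
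\item Subsection~\ref{induction} proves this identity.
\item Subsection~\ref{evaluation} reads off~\eqref{formula} from it.
\end{itemize}

\subsection{An identity for graphs}\label{setup}
Graphs are finite, and may have loops and parallel edges. As usual, a loop is a cycle of length~1 and adds~2 to the degree of its vertex,
and two parallel non-loop edges form a cycle of length~2.

For a graph $G$ with vertex set~$V$, let $f_G(S)$ be the number of edges with at least one endpoint in $S\subseteq V$, and let
\begin{equation}\label{X}
X(G)=\bigl\{x\in\Z_{>0}^V\bigm|x(S)\le f_G(S)\text{ for all }S\subseteq V\bigr\}.
\end{equation}
Let $K$ be the graph on $\{1,\ldots,m\}$ with $t$ edges between any two distinct vertices, and $\ell=(n-m+1)t+1$ loops at each vertex.
Each vertex lies on $nt+1$ edges, so $f_K(S)=(nt+1)|S|-t\binom{|S|}{2}$.
By~\eqref{ineq}, translation by $(1,\ldots,1)$ maps $t\P(m,n)\cap\Z^m$ onto $X(K)$, and hence
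\begin{equation}\label{EhrX}
\ehr_{\P(m,n)}(t)=|X(K)|.
\end{equation}

Call a subgraph $H$ of $G$ \emph{elementary} if each of its components is a cycle or a single non-loop edge, and let $c(H)$ be its number of components.
The subgraph need not be spanning, and may be empty. The identity to be proved is that, for every graph~$G$,
\begin{equation}\label{key}
|X(G)|=\sum_{H\text{ elementary}}(-1)^{c(H)}\prod_{v\in V\setminus V(H)}\deg_G(v).
\end{equation}

\subsection{Deletion and contraction}\label{induction}
Denote the right side of~\eqref{key} by $\sigma(G)$, and use induction on the number of non-loop edges.
If there are none, and there are $\ell_v$ loops at~$v$, then $|X(G)|=\prod_v\ell_v=\prod_v(2\ell_v-\ell_v)=\sigma(G)$.

Otherwise, let $e$ be an edge with endpoints $u\ne v$, and put $R=V\setminus\{u,v\}$. Let $G-e$ be obtained by deleting~$e$,
and let $G/e$ be obtained from $G-e$ by merging $u$ and $v$ into one vertex~$*$, so that edges parallel to~$e$ become loops. It suffices to show that
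\begin{align}
|X(G)|-|X(G-e)|&=|X(G/e)|,\label{recX}\\
\sigma(G)-\sigma(G-e)&=\sigma(G/e).\label{recS}
\end{align}

\smallskip\noindent\emph{Proof of~\eqref{recX}.}
Write $f=f_{G-e}$. The inequalities indexed by subsets of $R$ are the same for all three graphs.
Fix $y\in\Z_{>0}^R$ which satisfies them, and let $\alpha$, $\beta$ and $\gamma$ be the minima over $S\subseteq R$ of
\[f(S\cup\{u\})-y(S),\qquad f(S\cup\{v\})-y(S)\qquad\text{and}\qquad f(S\cup\{u,v\})-y(S),\]
respectively. Since $f$ is increasing, $0\le\alpha\le\gamma$ and $0\le\beta\le\gamma$.
Also, $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A$ and~$B$, as is seen one edge at a time. So if $S$ and $T$ attain $\alpha$ and~$\beta$, then
\[\alpha+\beta\ge\bigl(f(S\cup T\cup\{u,v\})-y(S\cup T)\bigr)+\bigl(f(S\cap T)-y(S\cap T)\bigr)\ge\gamma.\]
Hence $\delta=\alpha+\beta-\gamma$ satisfies $0\le\delta\le\min(\alpha,\beta)$.

The extensions of $y$ to a point of $X(G-e)$ are the integer solutions of
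\[1\le x_u\le\alpha,\qquad1\le x_v\le\beta,\qquad x_u+x_v\le\gamma.\]
They form a rectangle with a triangular corner removed, and their number is $\alpha\beta-(1+2+\cdots+\delta)$.
For $X(G)$, each of $\alpha$, $\beta$ and $\gamma$, and therefore also~$\delta$, is larger by~1. The number of extensions thus grows by
$(\alpha+\beta+1)-(\delta+1)=\gamma$. This is the number of extensions of $y$ to a point of $X(G/e)$, since these are given by $1\le x_*\le\gamma$.
Summing over $y$ gives~\eqref{recX}.

\smallskip\noindent\emph{Proof of~\eqref{recS}.}
Let $u$ and $v$ have degrees $p$ and $q$ in $G-e$. They have degrees $p+1$ and $q+1$ in~$G$, while $*$ has degree $p+q$ in $G/e$,
and each vertex of $R$ has the same degree in all three graphs.
Divide the elementary subgraphs $H$ of $G$ into four classes, and consider their contributions to $\sigma(G)-\sigma(G-e)$.
The sign $(-1)^{c(H)}$ and the factors from~$R$ are preserved by each correspondence with $G/e$ below, and are left out.
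\begin{itemize}
\item\emph{$H$ contains neither $u$ nor $v$, or has $e$ as a component.} These subgraphs come in pairs $H$, $H+e$ of opposite sign,
and a pair contributes $(p+1)(q+1)-pq-1=p+q$. This gives the terms of $\sigma(G/e)$ for the subgraphs which avoid~$*$.
\item\emph{$H$ contains exactly one of $u$ and $v$.} The other vertex contributes $(p+1)-p=1$ or $(q+1)-q=1$, and $H$ is carried isomorphically into $G/e$.
This gives the terms of $\sigma(G/e)$ for the subgraphs whose edges, viewed in~$G$, meet exactly one of $u$ and~$v$.
\item\emph{$H$ has a cycle through $e$.} Then $H$ occurs only in $\sigma(G)$, and contracting $e$ shortens this cycle.
This gives the terms of $\sigma(G/e)$ for the subgraphs whose edges, viewed in~$G$, meet both $u$ and~$v$.
Indeed, in such a subgraph $*$ has degree~2, so it lies on a cycle, and this cycle comes from a path from $u$ to $v$ in $G-e$, which $e$ closes.
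\item\emph{$H$ contains $u$ and $v$, but not $e$.} Its terms in $\sigma(G)$ and $\sigma(G-e)$ cancel.
\end{itemize}
Every term of $\sigma(G/e)$ has been obtained exactly once. This proves~\eqref{recS}, and hence~\eqref{key}.

\subsection{Evaluation of the sum}\label{evaluation}
Take $G=K$ in~\eqref{key}. The components of~$H$, together with the vertices outside~$H$ as singletons, form a set partition $\pi$ of $\{1,\ldots,m\}$.
Collecting terms according to~$\pi$ and using~\eqref{EhrX} gives
\begin{equation}\label{part}
\ehr_{\P(m,n)}(t)=\sum_\pi\prod_{B\in\pi}w_{|B|},
\end{equation}
where
\[w_1=nt+1,\qquad w_2=-\frac{t(t+1)}{2},\qquad w_k=-\frac{(k-1)!}{2}\,t^k\quad\text{for }k\ge3.\]
Indeed, a singleton either lies outside~$H$ or carries one of $\ell$ loops, for a total of $2\ell+(m-1)t-\ell=nt+1$.
A block of size~2 carries one of $t$ edges or one of $\binom t2$ cycles, and a block of size $k\ge3$ carries one of $(k-1)!\,t^k/2$ cycles.

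By the exponential formula~\cite[Cor.~5.1.6]{Sta}, the right side of~\eqref{part} is the coefficient of $z^m/m!$ in $\exp\bigl(\sum_{k\ge1}w_kz^k/k!\bigr)$. Since
\[\sum_{k\ge1}w_k\frac{z^k}{k!}=\frac{(2nt+t+2)z}{2}-\frac{tz^2}{4}-\frac12\sum_{k\ge1}\frac{(tz)^k}{k},\]
it follows that
\begin{equation}\label{gf}
\ehr_{\P(m,n)}(t)=m!\,[z^m]\;e^{(2nt+t+2)z/2}\;e^{-tz^2/4}\,\sqrt{1-tz},
\end{equation}
where $[z^m]$ extracts the coefficient of $z^m$. The coefficients of $z^{m-j}$, $z^{2i}$ and $z^{j-2i}$ in these three factors are, respectively,
\[\frac{(2nt+t+2)^{m-j}}{2^{m-j}\,(m-j)!},\qquad\frac{(-t)^i}{2^{2i}\,i!}\qquad\text{and}\qquad-\frac{(2j-4i-3)!!\;t^{j-2i}}{2^{j-2i}\,(j-2i)!}.\]
Their product, multiplied by $m!$ and summed over $0\le2i\le j\le m$, is the right side of~\eqref{formula}. This proves Theorem~\ref{main}.\qed

\section{Discussion}\label{disc}
The paper ends with some remarks on~\eqref{key} and~\eqref{part}.
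\begin{enumerate}
\item Elementary subgraphs are familiar from the Harary--Sachs expansion of the characteristic polynomial of a graph~\cite[Ch.~7]{Big}.
Their appearance in~\eqref{key} has the following explanation. Guo and Jerrum~\cite[Sec.~2]{GJ} encode the spanning subgraphs with exactly one cycle in each component
by letting every vertex choose an outgoing edge, and forbidding both an edge chosen from its two ends and one of the two directions around each cycle.
Inclusion--exclusion over these forbidden configurations gives $\sigma(G)$. So~\eqref{key} could also be derived from their encoding and the theorem of Oh
recalled in~(iii) of Section~\ref{conn}. The induction in Subsection~\ref{induction} bypasses both.
\item Formula~\eqref{part} presents the Ehrhart polynomial as that of the cube $[0,n]^m$, with correction terms. For instance, for $n\ge2$,
\[\ehr_{\P(3,n)}(t)=(nt+1)^3-\tfrac32\,t(t+1)(nt+1)-t^3.\]
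For $t=1$, $n=m-1$ and $m=2,3,4,5$, formula~\eqref{part} gives $3$, $17$, $144$ and $1623$, in agreement with~\cite[Sec.~5]{AW}.
\item In~\cite[Sec.~5]{Beh}, a direct derivation is sought for a recurrence which had been deduced from~\eqref{gf} in~\cite[Rem.~6.6]{BCC}.
This recurrence follows from~\eqref{part} without generating functions. Fix $n$, and put $E_0=1$ and $E_m=\ehr_{\P(m,n)}(t)$ for $1\le m\le n+1$.
Removing the block which contains~$m$ gives $E_m=\sum_{k=1}^m\binom{m-1}{k-1}w_kE_{m-k}$. Subtract $(m-1)t$ times the corresponding equation for $E_{m-1}$.
As $w_k=(k-1)t\,w_{k-1}$ for $k\ge4$, what remains for $3\le m\le n+1$ is the recurrence in question,
\[E_m=(mt+nt-t+1)\,E_{m-1}-(m-1)\,t\,\bigl(nt+\tfrac{t+3}{2}\bigr)E_{m-2}+\tbinom{m-1}{2}\,t^2E_{m-3}.\]
\item The argument also covers the $(a,b)$-parking function polytopes of~\cite{HLV}. By the inequalities recalled in~\cite[Thm.~2.2]{HLTV},
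one only has to give $K$ exactly $bt$ edges between any two distinct vertices and $(a-1)t+1$ loops at each vertex.
In~\eqref{formula}, this replaces $t^{j-i}$ by $(bt)^{j-i}$ and $2nt+t+2$ by $(2bm-b+2a-2)t+2$, which recovers the formula of~\cite[Thm.~6.4]{HLTV}.
\end{enumerate}

\end{document}
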